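\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\ep}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Local Calabi--Yau spaces with arbitrary torus weights]
{Higher genus Gromov--Witten theory of the standard flop and of local
projective spaces with arbitrary torus weights}
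\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the D\"anzer--Schuler conjecture on the equivariant Gromov--Witten
potentials of the local standard flop, and find the sharp bound for their
polylogarithmic order. We also prove Lho's conjecture on the $I$-function of
local projective space, together with finite generation and a Feynman rule.
The torus weights are arbitrary throughout.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper concerns the equivariant Gromov--Witten (GW) theory of the
Calabi--Yau spaces
\[
Z=\mathrm{Tot}\Big(\bigoplus_{j=1}^r\cO_{\PP^{n-1}}(-k_j)\Big),
\qquad n\ge2,\quad k_j\ge1,\quad \sum_j k_j=n .
\]
The case $r=1$ is local $\PP^{n-1}$. The case $r=n$, denoted $Z_n$, is the local
model of the standard flop. In general dimension, higher genus structure
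theorems for such spaces have required special torus weights, usually roots of
unity \cite{LP,Lh2,GT,DS}. We remove this restriction.

\medskip\noindent{\sl Convention.} {\sl The weights are $\ep_1,\dots,\ep_n$ on
the base and $\delta_1,\dots,\delta_r$ on the fibre, and $\FF=\QQ(\ep,\delta)$.
We put
\[
A(x)=\prod_i(x+\ep_i),\qquad E(x)=\prod_j(\delta_j-k_jx),\qquad
C(x)=\prod_j(\delta_j-k_jx)^{k_j}.
\]
Then $H_T^*(Z)=\QQ[\ep,\delta,H]/(A(H))$, and the zero section has Euler class
$E(H)$. Cohomological degrees are complex degrees.}
\medskip

For $2g-2+m>0$ the GW classes are
\[
\Omega_{g,m}=\sum_{d\ge0}Q^d\,\Omega_{g,m,d},\qquad
\Omega_{g,m,d}(\gamma_1,\dots,\gamma_m)=
\mathrm{st}_*\Big(\prod_l\mathrm{ev}_l^*\gamma_l\cap[\M_{g,m}(Z,d)]^{\rm vir}\Big).
\]
The class $\Omega_{g,m,d}$ takes values in $H^*(\M_{g,m})\otimes\FF$. For $d=0$
it is defined by localization. For $d>0$ the moduli space is proper, and the
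class is polynomial in the weights. Let
$N_{g,d}=\int_{[\M_g(Z,d)]^{\rm vir}}1$.

We start with $Z=Z_n$. Define $\sigma_1,\dots,\sigma_n$ by
\[
B(x)=\prod_j(x-\delta_j),\qquad
\Sigma(x)=A(x)-B(x)=\sum_{\nu=1}^n\sigma_\nu x^{n-\nu}.
\]
Thus $\sigma_1=\sum\ep_i+\sum\delta_j$. Let
$\Lambda=\QQ[\ep,\delta]^{S_n\times S_n}$ and
$\fa=(\sigma_1,\dots,\sigma_n)\subset\Lambda$, with $\fa^j=\Lambda$ for $j\le0$.

\begin{thm}[Polynomiality]\label{T1}
Let $Z=Z_n$, $2g-2+m>0$ and $0\le a_1,\dots,a_m<n$.
\begin{enumerate}
\item For all $d\ge1$, the class $(-1)^{nd}\Omega_{g,m,d}(H^{a_1},\dots,H^{a_m})$
is given by one polynomial in $d$, with coefficients in
$H^*(\M_{g,m})\otimes\Lambda$.
\item In cohomological degree $p$, the coefficient of $d^l$ lies in
$H^*(\M_{g,m})\otimes\fa^{\,l+g-p}$.
\item The rational function $\Omega_{g,m}(H^{a_1},\dots,H^{a_m})$ of $Q$ is
multiplied by $(-1)^{a_1+\dots+a_m}$ under $Q\mapsto Q^{-1}$,
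$\ep\leftrightarrow\delta$.
\end{enumerate}
\end{thm}

Take all $a_l=1$ and apply the divisor equation. We find that
$(Q\partial_Q)^m\sum_{d>0}N_{g,d}Q^d$ is a finite $\Lambda$-linear combination
of the polylogarithms $\mathrm{Li}_{-l}((-1)^nQ)$, $l\ge0$. With its degree zero
term added, it has parity $(-1)^m$ under the flop. This is Conjecture~A of
D\"anzer and Schuler \cite{DS}. The parity has to be read with the degree zero
term included, as one sees already for $n=2$ and $g=m=1$, where the series is
$\frac1{12}\mathrm{Li}_0(Q)$.

D\"anzer and Schuler also ask for the sharp bound on $l$ for generic weights.
It is $(2n-2)(g-1)-1$. Let $\EE_n=\pi_*\omega_\pi^{\otimes n}$ be the bundle of
$n$-differentials on $\M_g$.

\begin{thm}[Sharp degree]\label{T2}
Let $Z=Z_n$, $g\ge2$ and $M=(2n-2)(g-1)-1$. Then
\[
N_{g,d}=(-1)^{n(d+g-1)}\Big(\mathsf c_{g,n}\,\sigma_1^{(2n-4)(g-1)}\,
\frac{d^M}{M!}+\text{lower powers of }d\Big),
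\]
where
\[
\mathsf c_{g,n}=\int_{\M_g}c_{3g-3}(\EE_n)>0 .
\]
On the locus $\sigma_1=\dots=\sigma_{\nu-1}=0$, the degree in $d$ is at most
\begin{equation}\label{nubound}
2g-3+\Big\lfloor\frac{(2n-4)(g-1)}{\nu}\Big\rfloor .
\end{equation}
On the locus $\Sigma=0$ it is at most $2g-3$.
\end{thm}

\begin{remark}
In \cite{DS} the conjecture is proved for weights at roots of unity and for
$\ep_i=-\delta_i$. The bounds found there are the cases $\nu=n$ and $\Sigma=0$
of Theorem~\ref{T2}. The case $\nu=2$ is that of a torus preserving the volume
form; for $(n,g)=(3,2)$ the bound agrees with the formula predicted by Holmes
and Schuler \cite{HS}. We do not claim that \eqref{nubound} is sharp for
$\nu\ge2$. Higher genus invariance of nonequivariant GW theory under simple
flops is due to Iwao, Lee, Lin and Wang \cite{ILLW}.
\end{remark}

We return to a general $Z$. Its $I$-function is
\[
I=\sum_{d\ge0}q^d\,
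\frac{\prod_j\prod_{l=0}^{k_jd-1}(\delta_j-k_jH-lz)}{\prod_{l=1}^dA(H+lz)} .
\]
Let $L_i=-\ep_i+O(q)$, $1\le i\le n$, be the roots of $A(x)=qC(x)$. Introduce the
polynomial
\[
\Delta(x)=E\cdot\Big(A'-A\frac{C'}{C}\Big).
\]
Its value $e_i=\Delta(-\ep_i)$ is the Euler class of $Z$ at the fixed point
$\pt_i$, where $H=-\ep_i$.

\begin{thm}\label{T3}
For each $i$ there are $\mu_i\in q\FF[\![q]\!]$ and
$\rho_{i,k}\in\QQ[\ep,\delta,e_i^{-1}][x,E(x)^{-1},\Delta(x)^{-1}]$ such that
\[
I|_{\pt_i}=e^{\mu_i/z}\Big(\frac{e_i}{\Delta(L_i)}\Big)^{1/2}
\sum_{k\ge0}\rho_{i,k}(L_i)\,z^k .
\]
\end{thm}

For $r=1$ and $\delta_1=0$ we have $E=-nx$ and $\Delta=n(nA-xA')$, and
Theorem~\ref{T3} is Lho's conjecture \cite[Conj.~1]{Lh1}, \cite[Conj.~44]{Lh2}.
It was known at roots of unity by Zagier and Zinger \cite{ZZ}. Lho proved it for
local $\PP^1$, and when $\Delta$ is a power of a linear form.

To state the last result, set $D=q\frac{d}{dq}$, $\theta=H+zD$, and
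\[
c=\prod_j(-k_j)^{k_j},\qquad Y=\frac1{1-cq}.
\]
The variables $Q$ and $q$ are related by the mirror map of \S\ref{mirror}. In the
basis $1,H,\dots,H^{n-1}$ consider the Birkhoff factorization
\begin{equation}\label{birk}
(I,\theta I,\dots,\theta^{n-1}I)=\big(1+O(z^{-1})\big)\,U(z),
\end{equation}
where $U$ has only nonnegative powers of $z$. We will see that $U$ and $U^{-1}$
are polynomial in $z,\ep,\delta$. Let $\cR\subset\QQ[\![q]\!]$ be the algebra
generated by $Y^{\pm1}$ and by the finitely many coefficients of these two
polynomials. Let $u_0(z),\dots,u_{n-1}(z)$ be the columns of $U$, and write
\[
\Omega_g[a_1,\dots,a_m]=\Omega_{g,m}\big(u_{a_1}(-\psi_1),\dots,u_{a_m}(-\psi_m)\big).
\]

\begin{definition}\label{propag}
Expand the inverse of the equivariant pairing as
$\eta^{-1}=\sum_{a,b}K_{ab}(z,z')\,u_a(-z)\otimes u_b(-z')$. The propagators are
the polynomials
\[
\Pi_{ab}(z,z')=\frac{K_{ab}(z,z')-K^0_{ab}(z,z')}{z+z'},\qquad
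K^0_{ab}(z,z')=K_{ab}\Big(\frac{z-z'}2,\frac{z'-z}2\Big).
\]
Let $\Omega_g^{\rm B}[\vec a]=\sum_\Gamma|\mathrm{Aut}\,\Gamma|^{-1}
\xi_{\Gamma*}\mathrm{Cont}_\Gamma$, summed over stable graphs of genus $g$ whose
legs carry the indices $\vec a$. In $\mathrm{Cont}_\Gamma$ each vertex carries
$\Omega_{g_v}[-]$, each edge carries $\Pi_{ab}(\psi,\psi')$, and the indices on
the edges are summed.
\end{definition}

\begin{thm}[Finite generation and Feynman rule]\label{T4}
For every $Z$ as above and every stable $(g,m)$,
\[
\Omega_{g,m}(H^{a_1},\dots,H^{a_m})\in H^*(\M_{g,m})\otimes\FF\otimes\cR,
\qquad
\Omega^{\rm B}_g[\vec a]\in H^*(\M_{g,m})\otimes\FF[Y^{\pm1}].
\]
\end{thm}

These are the analogues of the structures predicted for threefolds in
\cite{BCOV,YY} and proved for the quintic in \cite{CGL1,CGL2}. The holomorphic
anomaly equation \eqref{HAE} follows from them.

The proofs use two facts. First, the $R$-matrix is the saddle point expansion of
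a one-dimensional Mellin--Barnes integral, with the correct normalization. Saddle
point expansions of Givental's oscillatory integrals were used to control
$R$-matrices by Chang, Guo and Li \cite[\S6]{CGL1}, and by Wang \cite{Wa} for
local $\PP^1\times\PP^1$. Second, the resulting graph sum has apparent poles
where two roots $L_i$ collide. These poles move with the weights, while the
invariants are polynomial in the weights, so they cancel. For regularity results
of this kind obtained by other methods, see \cite{Mi,CI}.

\medskip
In \S1 we set up the genus zero theory and state the key property of the
$R$-matrix. In \S2 we derive the graph sum and remove its apparent poles.
Theorems \ref{T1} and \ref{T2} are proved in \S3 and \S4, and Theorems \ref{T3}
and \ref{T4} in \S5. The key property is proved in \S6, and the inequality
$\mathsf c_{g,n}>0$ in the appendix.

\section{Genus zero theory and the $R$-matrix}

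\subsection{The mirror formula}\label{mirror}
Define $S(z)$ by
\[
\eta(S\gamma,\gamma')=\eta(\gamma,\gamma')+
\sum_{d>0}Q^d\Big\langle\gamma,\frac{\gamma'}{z-\psi}\Big\rangle_{0,2,d}.
\]
It satisfies $(H+zQ\partial_Q)S\gamma=S(H\star\gamma)$. The mirror theorem
\cite{Gi1,CG} says that $I=e^{\tau/z}S(z)1$. Here $\tau=0$ and $Q=q$ if $r\ge2$,
while for $r=1$
\[
\tau=(\delta_1-nH)\,\mathfrak t,\qquad Q=qe^{-n\mathfrak t},\qquad
\mathfrak t=\sum_{d>0}(-1)^{nd-1}\frac{(nd-1)!}{d!^n}q^d .
\]
It follows that
\begin{equation}\label{frame}
\theta^aI=e^{\tau/z}S(z)u_a,\qquad\text{where}\quad
u_0=1,\quad u_{a+1}=zDu_a+(H+D\tau)\star u_a .
\end{equation}
This is the factorization \eqref{birk}. The quantum product is polynomial in the
weights, since the evaluation maps are proper. So $u_a$ is a homogeneous
polynomial of degree $a$ in $H,z,\ep,\delta$ over $\QQ[\![q]\!]$, and
$u_a\equiv H^a$ modulo $q$. Hence $U$ is triangular, with units of $\QQ[\![q]\!]$
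on the diagonal, and $U^{\pm1}$ are polynomial as claimed.

For $Z_n$ we have $I=1+O(z^{-n})$. Thus $\theta^aI=H^a+O(z^{-1})$, and therefore
$u_a=H^a$, for $a<n$.

\subsection{Givental's formula}
Consider the $n+r$ linear forms
\[
w_i(s)=s+\ep_i,\qquad w_{n+j}(s)=\delta_j-k_js .
\]
Their slopes $\ell_a$ have sum zero. The tangent weights at $\pt_i$ are
$w_a(-\ep_i)$, $a\ne i$. With $B_{2k}$ the Bernoulli numbers, put
\[
\Gamma^*(x)=\exp\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}x^{1-2k},\qquad
b_i(z)=\prod_{a\ne i}\Gamma^*\big(w_a(-\ep_i)/z\big)^{-1}.
\]

\begin{theorem}[Givental \cite{Gi1,Gi2}, Teleman \cite{Te}]\label{giv}
There are $v_i\in Q\FF[\![Q]\!]$ such that
$e^{-v_i/z}S(z)\gamma|_{\pt_i}$, expanded at $z=0$, lies in $\FF[\![Q,z]\!]$ for
all $\gamma$. Put
\[
\mathsf R_i(z)\gamma=e_i^{-1/2}\,b_i(z)\,e^{-v_i/z}\,S(z)\gamma|_{\pt_i}.
\]
The $\mathsf R_i(0)$ are the coordinates in the basis of normalized idempotents,
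and $\eta(\gamma,\gamma')=\sum_i\mathsf R_i(-z)\gamma\cdot\mathsf R_i(z)\gamma'$.
The theory $\Omega$ is obtained from its topological part by the unit preserving
action \cite[\S2]{PPZ} of the $R$-matrix for which $R(z)^{-1}\gamma$ has
coordinates $\mathsf R_i(-z)\gamma$.
\end{theorem}

For this normalization of $R$ at the level of classes, see also \cite[\S6]{BCR}.

\subsection{The saddle point series}
Let $h(s)=\sum_a\ell_a^2/w_a(s)=A'/A-C'/C$, so that $\Delta=AEh$.

\begin{definition}
For a polynomial $f(s)$ and a variable $L$, put
\begin{multline}\label{gauss}
\br f(L,z)=\bigg[\exp\Big(\frac{z\,\partial_y^2}{2h(L)}\Big)\bigg\{f(L+y)
\exp\Big(-\frac1z\sum_{l\ge3}h^{(l-2)}(L)\frac{y^l}{l!}\Big)\\
\times\prod_a\frac{(1+\ell_ay/w_a(L))^{-1/2}}{\Gamma^*(w_a(L+y)/z)}\bigg\}\bigg]_{y=0}.
\end{multline}
\end{definition}

Give $y$ weight $1$ and $z$ weight $2$. One sees that $\br f=f(L)+O(z)$ is a
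power series in $z$. Its coefficients are polynomials in $\ep$, $\delta$, $L$,
$\Delta(L)^{-1}$ and the $w_a(L)^{-1}$. We abbreviate $\br f_i(z)=\br f(L_i,z)$
and $\Delta_i=\Delta(L_i)$. The following key property is proved in \S6.

\begin{prop}\label{key}
\begin{enumerate}
\item $\mathsf R_i(z)u_a(z)=\Delta_i^{-1/2}\br{s^a}_i(z)$.
\item The coefficients of $\br{s^a}$ lie in
$\QQ[\ep,\delta,L,E(L)^{-1},\Delta(L)^{-1}]$. For $Z=Z_n$ they lie in
$\QQ[\ep,\delta,L,\Delta(L)^{-1}]$.
\end{enumerate}
\end{prop}

For $Z_n$, the substitution $(s,\ep,\delta)\mapsto(-s,\delta,\ep)$ permutes the
forms $w_a$. It therefore preserves $h$ and $\Delta$, and \eqref{gauss} gives
\begin{equation}\label{swap}
\br{s^a}(-L,z)\big|_{\ep\leftrightarrow\delta}=(-1)^a\br{s^a}(L,z).
\end{equation}

\section{Stable graphs and cancellation of poles}

\subsection{The graph sum}
For $\gamma=\sum_af_a(z)u_a(z)$ write
$\br\gamma_i(z)=\sum_af_a(z)\br{s^a}_i(z)$.

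\begin{prop}\label{graph}
We have $\Omega_{g,m}(\gamma_1,\dots,\gamma_m)=
\sum_\Gamma|\mathrm{Aut}\,\Gamma|^{-1}\xi_{\Gamma*}\mathrm{Cont}_\Gamma$. Here
$\Gamma$ runs over stable graphs, and $\mathrm{Cont}_\Gamma$ is the sum, over all
colourings of the vertices by $\{1,\dots,n\}$, of the product of the following
factors.
\begin{enumerate}
\item A vertex $v$ of colour $i$ contributes
\[
\Delta_i^{g_v-1}\sum_{k\ge0}\frac1{k!}\,\pi_{k*}\prod_{l=1}^kT_i(\psi_{n_v+l}),
\qquad T_i(z)=z\big(1-\br1_i(-z)\big),
\]
where $\pi_k$ forgets the last $k$ points.
\item The $l$-th leg, at a vertex of colour $i$, contributes
$\br{\gamma_l}_i(-\psi_l)$.
\item An edge with colours $i,j$ contributes $V_{ij}(\psi,\psi')$, where
\[
V_{ij}(z,z')=\frac{\delta_{ij}\Delta_i-\sum_{a,b}K_{ab}(z,z')\,
\br{s^a}_i(-z)\,\br{s^b}_j(-z')}{z+z'} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{key}(1), the unit has coordinates $\Delta_i^{-1/2}$. So the
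topological theory takes the value $\Delta_i^{g-1+k/2}$ on $k$ copies of the
$i$-th normalized idempotent. Insert this in Theorem~\ref{giv}, and move one
factor $\Delta_i^{1/2}$ to each leg, half-edge and forgotten point.
\end{proof}

\subsection{Rationality for fixed weights}
Call $(\ep,\delta)\in\CC^{n+r}$ \emph{admissible} if $A$ has simple roots and is
prime to $E$. Then all $e_i\ne0$, and Proposition~\ref{graph} can be specialized.
The $L_i$ are the roots of the monic polynomial
\[
P=Y(A-qC)=C/c+Y(A-C/c)\in\CC[Y][x].
\]
Let $\fd\in\CC[Y]$ be its discriminant. Put $\cO=\CC[Y]$ if $Z=Z_n$, and
$\cO=\CC[Y^{\pm1}]$ otherwise.

For $Z_n$ we have $E=C=(-1)^nB$, and we also use the variable
\[
X=Y-1=\frac{(-1)^nQ}{1-(-1)^nQ}.
\]
In this case
\begin{equation}\label{flopP}
P=A+X\Sigma,\qquad
\Delta=(-1)^n(A\Sigma'-A'\Sigma)=(-1)^n(P\Sigma'-P'\Sigma).
\end{equation}

\begin{lemma}\label{trace}
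Fix admissible weights. Then the graph sum of Proposition~\ref{graph} is a
polynomial over $H^*(\M_{g,m})\otimes\cO[\fd^{-1}]$ in the coefficients of the
$K_{ab}$ and of the coordinates $f_a(z)$ of the insertions.
\end{lemma}

\begin{proof}
Let $\mathcal B=\cO[\fd^{-1}][x]/(P)$, in which $P'$ is a unit. If $Y\ne0$, a
common zero of $E$ and $P$ is a zero of $A$, which is excluded. So for $Z\ne Z_n$
both $E$ and $\Delta\equiv EP'/Y$ are units of $\mathcal B$. For $Z_n$, a common
zero of $\Sigma$ and $P$ is a common zero of $A$ and $B$. So $\Delta$ is a unit
by \eqref{flopP}. In both cases, Proposition~\ref{key}(2) shows that the
coefficients of $\br{s^a}(x,z)$ lie in $\mathcal B$.

The coefficients of $V_{ij}$ are universal linear combinations of the
coefficients of positive degree in its numerator. Thus the term
$\delta_{ij}\Delta_i$ plays no role, and one formula in $(L_i,L_j)$ gives $V_{ij}$
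both for $i=j$ and for $i\neq j$. After expanding, the sum over colourings
therefore splits into factors $\sum_iG(L_i)$, one for each vertex, with
$G\in\mathcal B$. Such a factor is the trace of $G$, and lies in $\cO[\fd^{-1}]$.
\end{proof}

\subsection{Removing the discriminant}

\begin{lemma}\label{remove}
Let $\mathcal S\subset\QQ[\![q]\!]$ be a subalgebra with
$\cO\subset\mathcal S_\CC$, and let $F\in\FF\otimes_\QQ\QQ[\![q]\!]$. Suppose that
the specialization of $F$ lies in $\mathcal S_\CC[\fd^{-1}]$ for all weights in a
dense Zariski open set. Then $F\in\FF\otimes\mathcal S$.
\end{lemma}

\begin{proof}
Write $F=\sum_{\alpha=1}^Nr_\alpha(\ep,\delta)f_\alpha(q)$, with the $r_\alpha$
linearly independent. Fix a closed point $Y_0$ of $\mathrm{Spec}\,\cO$. For
general weights $\fd(Y_0)\ne0$. Indeed, if $Y_0\ne0$, then $P$ runs through all
monic polynomials as $A$ does. If $Y_0=0$, then $Z=Z_n$ and $P=B$.

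Choose $N$ general weights. The matrix of the values of the $r_\alpha$ at these
weights is invertible, so each $f_\alpha$ is a linear combination of $N$
specializations of $F$. Hence the ideal
$\{\varphi\in\cO:\varphi f_\alpha\in\mathcal S_\CC\}$ contains an element that
does not vanish at $Y_0$. Since $Y_0$ is arbitrary, this is the unit ideal. Thus
$f_\alpha\in\mathcal S_\CC\cap\QQ[\![q]\!]=\mathcal S$.
\end{proof}

The virtual dimension of $\M_{g,m}(Z,d)$ does not depend on $d$. So for $d>0$ the
classes $\Omega_{g,m,d}(H^{a_1},\dots,H^{a_m})$ are polynomials in the weights, of
degree bounded independently of $d$. Therefore
\begin{equation}\label{finite}
\Omega_{g,m}(H^{a_1},\dots,H^{a_m})\in H^*(\M_{g,m})\otimes\FF\otimes\QQ[\![q]\!],
\end{equation}
with uncompleted tensor products, as Lemma~\ref{remove} requires.

\section{Proof of Theorem \ref{T1}}

In this section and the next, $Z=Z_n$. Here $u_a=H^a$, and the $K_{ab}$ do not
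depend on $q,z,z'$. They are the coefficients of the Bezoutian
\begin{equation}\label{bez}
K(x,x')=\frac{A(x)E(x')-A(x')E(x)}{x-x'}
=(-1)^n\,\frac{A(x')\Sigma(x)-A(x)\Sigma(x')}{x-x'} .
\end{equation}
Indeed, this polynomial has degree $<n$ in each variable, and it takes the value
$\delta_{ij}e_i$ at $(-\ep_i,-\ep_j)$.

\subsection{Polynomiality}
Apply Lemma~\ref{trace}, and then Lemma~\ref{remove} with $\mathcal S=\QQ[X]$. We
get a finite sum
\begin{equation}\label{Xexp}
\Omega_{g,m}(H^{a_1},\dots,H^{a_m})=\sum_{j\ge0}\alpha_jX^j .
\end{equation}
For $j\ge1$ we have $X^j=\sum_{d\ge1}\binom{d-1}{j-1}(-1)^{nd}Q^d$. So for all
$d\ge1$,
\begin{equation}\label{dexp}
(-1)^{nd}\,\Omega_{g,m,d}(H^{a_1},\dots,H^{a_m})=\sum_{j\ge1}\alpha_j\binom{d-1}{j-1}.
\end{equation}
The left side has coefficients in $\Lambda$, since the action of the torus extends
to $GL_n\times GL_n$. By triangularity, so has $\alpha_j$ for $j\ge1$. This proves
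(1).

For admissible weights, \eqref{Xexp} and the graph sum agree as rational functions
of $X$. We may therefore evaluate \eqref{Xexp} at any $X\in\CC$ with $\fd\ne0$ by
using the roots of $P$ in the graph sum.

\subsection{Vanishing along $\Sigma=0$}
Fix general $A$, $\Sigma$ and $X\ne0$, and consider the family
\[
(A,\ t\Sigma,\ X/t),\qquad t\to0 .
\]
The weights are admissible for $t\ne0$. By \eqref{flopP}, the polynomial $P$ and
its roots do not depend on $t$, and $\Delta_i$ is a nonzero constant times $t$. By
\eqref{bez}, $K$ is proportional to $t$.

As $t\to0$, the $\delta_j$ tend to the roots of $A$. Since
$A(L_i)=-X\Sigma(L_i)\ne0$, every $w_a(L_i)$ has a nonzero limit. Hence
$h=\Delta/AE$ has exact order $t$ at $L_i$, and its derivatives there are $O(t)$.
Substituting $z=t\zeta$ in \eqref{gauss}, we see that the coefficient of $z^k$ in
$\br{s^a}_i$ is $O(t^{-k})$.

We now estimate the factors in Proposition~\ref{graph}.
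\begin{itemize}
\item The factor $\Delta_i^{g_v-1}$ is $O(t^{g_v-1})$.
\item A term $\psi^k$ on a leg, or a term $\psi^{k+1}$ in $T_i$, adds $k$ to the
cohomological degree. It is $O(t^{-k})$.
\item An edge with a term $\psi^k\psi'^{k'}$ adds $k+k'+1$ to the degree. It is
$O(t^{1-(k+k'+1)})$.
\end{itemize}
The number of edges plus $\sum_v(g_v-1)$ equals $g-1$. So the degree $p$ part of
\eqref{Xexp} satisfies
\[
\sum_j\alpha_j^{(p)}(A,t\Sigma)\,t^{-j}X^j=O(t^{g-1-p}).
\]
This holds for infinitely many $X$, hence for each term separately. Thus
$\alpha_j^{(p)}(A,t\Sigma)=O(t^{j+g-1-p})$. The ring $\Lambda$ is the polynomial
ring on the coefficients of $A-x^n$ and of $\Sigma$. So for $j\ge1$ the class
$\alpha_j^{(p)}$ has coefficients in $\fa^{j+g-1-p}$. Only terms with $j\ge l+1$
contribute to $d^l$ in \eqref{dexp}. This proves (2).

\subsection{The flop symmetry}
The $L_i$ solve $A(x)=QE(x)$. After $Q\mapsto Q^{-1}$ and
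$\ep\leftrightarrow\delta$, the solutions are the $-L_i$. The substitution
$(x,x',\ep,\delta)\mapsto(-x,-x',\delta,\ep)$ preserves both $\Delta$ and $K$. By
\eqref{swap}, the vertex and edge factors are unchanged, and the $l$-th leg is
multiplied by $(-1)^{a_l}$. This proves (3). \qed

\section{Proof of Theorem \ref{T2}}

\subsection{The upper bounds}
The virtual dimension of $\M_g(Z_n,d)$ is $-(2n-4)(g-1)$. So $N_{g,d}$ is
homogeneous of degree $(2n-4)(g-1)$ in the weights. By Theorem~\ref{T1}(2) with
$p=3g-3$, the coefficient of $d^l$ lies in $\fa^{l-2g+3}$.

If $\sigma_1=\dots=\sigma_{\nu-1}=0$, the remaining generators of $\fa$ have
degree at least $\nu$. The coefficient then vanishes unless
$\nu(l-2g+3)\le(2n-4)(g-1)$, which gives \eqref{nubound}. For $\nu=1$ the bound is
$M$. If $\Sigma=0$, the coefficient vanishes for $l>2g-3$.

\subsection{The root at infinity}
Fix general weights, write $\sigma=\sigma_1$, and let $X\to\infty$. By
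\eqref{flopP}, one root satisfies $L:=L_1\sim-\sigma X$. The other roots tend to
the simple roots of $\Sigma$, where $\Delta\ne0$. So for $i\ge2$ the quantities
$\Delta_i^{\pm1}$ and the coefficients of $\br{s^a}_i$ stay bounded. For the first
root,
\[
\Delta_1\sim(-1)^{n-1}\sigma L^{2n-2},\qquad
-h^{(l-2)}(L)\sim(-1)^l(l-1)!\,\sigma L^{-l}\quad(l\ge2).
\]

Substitute $y=Lv$ in \eqref{gauss}, and put $N=-\sigma/z$. The variance of $v$
tends to $1/N$. The exponential tends to $\exp N(\log(1+v)-v+v^2/2)$, and the
product over $a$ tends to $(1+v)^{-n}$. Hence $L^{-a}\br{s^a}_1(z)$ converges,
coefficient by coefficient, to the large $N$ expansion of
\[
\sqrt{\frac N{2\pi}}\int_{-1}^\infty(1+v)^{N+a-n}e^{-Nv}\,dv
=\sqrt{\frac N{2\pi}}\,\frac{e^N\,\Gamma(N+a-n+1)}{N^{N+a-n+1}} .
\]
Put $\beta(z)=\Gamma^*(\sigma/z)$. Stirling's formula gives, for $0\le a<n$,
\begin{equation}\label{limit}
L^{-a}\br{s^a}_1(-z)\ \longrightarrow\
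\beta(z)\prod_{k=1}^{n-1-a}\Big(1-\frac{kz}\sigma\Big)^{-1}.
\end{equation}

Since $K(x,x)=\Delta(x)$, the coefficient of $(xx')^{n-1}$ in $K$ is
$(-1)^{n-1}\sigma$. Therefore
\begin{equation}\label{limit2}
\frac{V_{11}}{\Delta_1}\to\frac{1-\beta(z)\beta(z')}{z+z'},\qquad
T_1\to z\Big(1-\beta(z)\prod_{k=1}^{n-1}\Big(1-\frac{kz}\sigma\Big)^{-1}\Big).
\end{equation}
Moreover $V_{1j}=O(L^{n-1})$ and $V_{ij}=O(1)$ for $i,j\ge2$. A coloured graph
without legs is thus $O(L^{(n-1)\chi})$, where $\chi$ is the sum of $2g_v-2+n_v$
over the vertices of colour $1$. By stability $\chi\le2g-2$, with equality only if
all vertices have colour $1$. So $\Delta_1^{1-g}\,\Omega_{g,0}$ converges to the
graph sum with a single colour and the data \eqref{limit2}.

\subsection{The leading coefficient}
For a vector bundle $V$ put
\[
\mathbf c(V)=\sum_k(-\sigma)^{-k}c_k(V)
=\exp\Big(-\sum_{l\ge1}(l-1)!\,\sigma^{-l}\,\mathrm{ch}_l(V)\Big).
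\]
If the product over $k$ is omitted from \eqref{limit2}, the graph sum equals
$\mathbf c(\EE_1)$, by Mumford's formula for the Hodge bundle \cite{Mu}. A
translation $z(1-\exp\sum_lt_lz^l)$ contributes $\exp(-\sum_lt_l\kappa_l)$ at a
vertex (see \cite{Te}), and the $\kappa$ classes restrict additively to boundary
strata. So the limit is
\begin{equation}\label{limclass}
\mathbf c(\EE_1)\,\exp\Big(-\sum_{k=1}^{n-1}\sum_{l\ge1}
\frac{k^l\kappa_l}{l\,\sigma^l}\Big).
\end{equation}

The class $\omega=c_1(\omega_\pi)$ vanishes rationally on the locus of nodes.
Hence Grothendieck--Riemann--Roch gives
\[
\mathrm{ch}(R\pi_*\omega_\pi^{k+1})-\mathrm{ch}(R\pi_*\omega_\pi^{k})
=\pi_*(\omega\,e^{k\omega})=\sum_{l\ge0}\frac{k^l\kappa_l}{l!}.
\]
Thus \eqref{limclass} equals $\mathbf c(\EE_n)$. Integrating,
\[
\int_{\M_g}\Omega_{g,0}
=\Delta_1^{g-1}\big((-\sigma)^{3-3g}\mathsf c_{g,n}+o(1)\big)
=\big((-1)^{n(g-1)}\sigma^{(2n-4)(g-1)}\mathsf c_{g,n}+o(1)\big)X^{M+1}.
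\]
The left side is a polynomial in $X$, so this identifies its coefficient of
$X^{M+1}$. Now \eqref{dexp} gives the stated formula. The positivity of
$\mathsf c_{g,n}$ is Proposition~\ref{pos}. \qed

\begin{remark}
We record two checks. For $n=2$, the bundle $\EE_2$ is the logarithmic cotangent
bundle of $\M_g$. So $\mathsf c_{g,2}=|B_{2g}|/(2g(2g-2))$ by \cite{HZ}, in
agreement with the multiple cover formula of \cite{FP}. In genus one,
\eqref{limit} gives
\[
\int_{\M_{1,1}}\Omega_{1,1}(H)\sim\frac L\sigma\int_{\M_{1,1}}
\Big(-\lambda_1-\binom n2\kappa_1+\binom{n-1}2\psi_1\Big)\sim\frac n{24}X .
\]
Hence $N_{1,d}=(-1)^{nd}n/(24d)$. For $n=3$ this is the formula of Pandharipande
and Zinger recalled in \cite{DS}.
\end{remark}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

\subsection{Proof of Theorem \ref{T3}}
Put $\mu_i=\tau|_{\pt_i}+v_i$. The case $a=0$ of Proposition~\ref{key}(1) reads
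\[
I|_{\pt_i}=e^{\mu_i/z}\,(e_i/\Delta_i)^{1/2}\,b_i(z)^{-1}\br1(L_i,z).
\]
The coefficients of $b_i^{-1}$ lie in $\QQ[\ep,\delta,e_i^{-1}]$. The theorem now
follows from Proposition~\ref{key}(2). \qed

\subsection{Proof of Theorem \ref{T4}}
For admissible weights, the $K_{ab}$ and the coordinates of $H^a$ in the basis
$(u_b)$ have coefficients in $\cR_\CC$. So the first assertion follows from
Lemma~\ref{trace}, \eqref{finite} and Lemma~\ref{remove} with $\mathcal S=\cR$.

For the second assertion, insert Proposition~\ref{graph} at each vertex of the
graphs in Definition~\ref{propag}. We get a sum over stable graphs with two kinds
of edges. Summing over the two kinds replaces $V_{ij}$ by
\[
V_{ij}+\sum_{a,b}\Pi_{ab}\,\br{s^a}_i(-z)\br{s^b}_j(-z')
=\frac{\delta_{ij}\Delta_i-\sum_{a,b}K^0_{ab}\,\br{s^a}_i(-z)\br{s^b}_j(-z')}{z+z'}.
\]
The legs carry $\br{s^{a_l}}_i(-\psi_l)$. Fix admissible weights. By the proof of
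Lemma~\ref{trace}, $\Omega_g^{\rm B}[\vec a]$ is a polynomial over
$H^*(\M_{g,m})\otimes\cO[\fd^{-1}]$ in the coefficients of the $K_{ab}(z,-z)$.

The matrix $K_{ab}(z,-z)$ is the inverse transpose of the Gram matrix
\[
\eta\big(u_a(-z),u_b(z)\big)=\sum_i\Delta_i^{-1}\br{s^a}_i(-z)\br{s^b}_i(z).
\]
The coefficients of the Gram matrix are traces, so they lie in $\cO[\fd^{-1}]$.
Its determinant at $z=0$ is $\fd/\prod_i\Delta_i$, which is a unit. Hence the
$K_{ab}(z,-z)$, and therefore $\Omega^{\rm B}_g[\vec a]$, have coefficients in
$\cO[\fd^{-1}]$. By \eqref{finite} and Definition~\ref{propag},
$\Omega_g^{\rm B}[\vec a]$ lies in $H^*(\M_{g,m})\otimes\FF\otimes\QQ[\![q]\!]$.
Lemma~\ref{remove} with $\mathcal S=\QQ[Y^{\pm1}]$ completes the proof. \qed

\subsection{The holomorphic anomaly equation}
When two graph sums are composed, their edge terms add. So $\Omega_g[\vec a]$ is
the graph sum with $\Omega^{\rm B}$ at the vertices and $-\Pi$ on the edges. By
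Theorem~\ref{T4}, this presents $\Omega_g[\vec a]$ as a polynomial in the
coefficients of $\Pi$ over $H^*(\M_{g,m})\otimes\FF[Y^{\pm1}]$.

Differentiate this polynomial in a direction $\dot\Pi$ with
$\dot\Pi_{bc}(z,z')=\dot\Pi_{cb}(z',z)$. The derivative marks one edge, and cutting
that edge gives
\begin{multline}\label{HAE}
\partial_{\dot\Pi}\,\Omega_g[\vec a]=-\frac12\sum_{b,c}\xi_*\Big(\dot\Pi_{bc}(\psi,\psi')
\Big(\Omega_{g-1}[\vec a,b,c]\\
+\sum\Omega_{g_1}[\vec a_1,b]\boxtimes\Omega_{g_2}[\vec a_2,c]\Big)\Big).
\end{multline}
The inner sum is over ordered stable splittings, and $\xi$ is the gluing map of
each term. This is an identity for the polynomial just constructed. We do not
assume that the propagators are algebraically independent.

\section{Proof of the key property}

We prove Proposition~\ref{key}. The Picard--Fuchs equation identifies the two
sides of (1) up to a series in $z$. Difference equations in the weights then show
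that this series is $1$.

\subsection{Equations for the saddle point series}
Regard $L$ as a function of $(q,\ep,\delta)$ through $A(L)=qC(L)$, and put
\[
\phi(s)=s\log q-\sum_aw_a(s)\big(\log w_a(s)-1\big),\qquad
\Psi_f=e^{\phi(L)/z}\,\Delta(L)^{-1/2}\,\br f .
\]
Let $\partial_a$ be the derivative, at fixed $q$, in the constant term of $w_a$.
Put $\mathsf T_a=e^{z\partial_a}$ and
$C_z(s)=\prod_j\prod_{l=0}^{k_j-1}(\delta_j-k_js-lz)$.

\begin{lemma}\label{eqs}
We have $f(zD)\Psi_1=\Psi_f$, and
\begin{align}
\big(A(zD)-qC_z(zD)\big)\Psi_1&=0,\label{PF}\\
\big(w_a(zD)+z\big)\,\mathsf T_a\Psi_1&=\Psi_1 .\label{shift}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
D\phi(L)=L,\quad \partial_a\phi(L)=-\log w_a(L),\quad DL=\frac1{h(L)},\quad
\partial_aL=-\frac{\ell_a}{h(L)w_a(L)}.
\]
So after division by $e^{\phi(L)/z}\Delta(L)^{-1/2}$, each claim becomes a
sequence of identities between rational functions of $(L,\ep,\delta)$. It suffices
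to check these on the real open set where all $w_a(L)>0$.

There $q>0$, and we take $z>0$. Let $J$ be a small compact interval around $L$,
and put
\[
G(w)=z^{w/z}\,\Gamma(1+w/z),\qquad \Phi(s)=q^{s/z}\prod_aG(w_a(s))^{-1}.
\]
On $J$ we have $\phi''=-h<0$, and $\phi'(L)=0$. Stirling's formula says
\[
G(w)\sim(2\pi/z)^{1/2}\,\widehat G(w),\qquad
\widehat G(w)=e^{w(\log w-1)/z}\,w^{1/2}\,\Gamma^*(w/z).
\]
So Laplace's method gives, as $z\to0^+$,
\[
\int_Jf(s)\,\Phi(s)\,ds\ \sim\ (2\pi z)^{1/2}(z/2\pi)^{(n+r)/2}\,\Psi_f .
\]
This holds locally uniformly in $(q,\ep,\delta)$, together with derivatives.

Now $zD\Phi=s\Phi$, which gives the first claim. From $G(w+z)=(w+z)G(w)$ we get
\[
(w_a(s)+z)\,\mathsf T_a\Phi=\Phi,\qquad A(s+z)\,\Phi(s+z)=q\,C_z(s)\,\Phi(s).
\]
The first relation gives \eqref{shift}. By the second, $\int_J(A-qC_z)\Phi\,ds$ is
a difference of integrals over two intervals of length $z$ at the ends of $J$.
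These are exponentially smaller than $e^{\phi(L)/z}$, which gives \eqref{PF}.
\end{proof}

\subsection{Fixing the constants}
Take $L=L_i$, and put $s_d=-\ep_i+dz$. The formal series $\widehat G$ also
satisfies $\widehat G(w+z)=(w+z)\widehat G(w)$. Therefore
\[
\widehat I:=\sum_{d\ge0}\frac{q^{s_d/z}}{d!\,z^d}\prod_{a\ne i}\widehat G(w_a(s_d))^{-1}
=e^{\phi_0/z}\,e_i^{-1/2}\,b_i(z)\,I|_{\pt_i},
\]
where $\phi_0=s_0\log q-\sum_{a\ne i}w_a(s_0)(\log w_a(s_0)-1)$. One checks term by
term that $\widehat I$ satisfies \eqref{PF}, and also \eqref{shift} for $a\ne i$.

By Theorem~\ref{giv}, $I|_{\pt_i}\in e^{\mu_i/z}\FF[\![q,z]\!]$ with
$\mu_i=\tau|_{\pt_i}+v_i$. The leading order of \eqref{PF} gives $s_0+D\mu_i=L_i$.
On the other hand, $\log q=\sum_a\ell_a\log w_a(L_i)$ and $\sum_a\ell_a=0$ give
\[
\phi(L_i)-\phi_0=-\sum_{a\ne i}w_a(s_0)\log\frac{w_a(L_i)}{w_a(s_0)}\in q\FF[\![q]\!].
\]
This series has the same derivative as $\mu_i$, so it equals $\mu_i$. Thus
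$\widehat I$ and $\Psi_1$ both lie in
$e^{\phi(L_i)/z}e_i^{-1/2}\,\FF(\!(q)\!)[\![z]\!]$. In both, the coefficient of
$z^0$ is $1+O(q)$.

After conjugation by $e^{\phi(L_i)/z}$, the operator in \eqref{PF} takes the form
\[
z\big((A'-qC')(L_i)\,D+\text{a function}\big)+O(z^2).
\]
The kernel on $\FF(\!(q)\!)$ of the first order operator in parentheses has
dimension at most one over $\FF$. By induction on the order in $z$,
\[
\Psi_1=\chi(z)\,\widehat I,\qquad
\chi=1+\sum_{k\ge1}\chi_kz^k,\quad\chi_k\in\FF .
\]

The series $\Delta_i^{-1/2}\br1_i$ and $e_i^{-1/2}b_i\,e^{-\mu_i/z}I|_{\pt_i}$
depend on the weights only through the $w_a(s_0)$, $a\ne i$, and they are
homogeneous. So $\chi_k$ is a function of these variables, homogeneous of degree
$-k$. Applying \eqref{shift} to $\Psi_1$ and to $\widehat I$, we get
$\mathsf T_a\chi=\chi$ for all $a\ne i$. Suppose $\chi_k$ is the first nonzero
coefficient with $k\ge1$. The coefficient of $z^{k+1}$ then gives
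$\partial_a\chi_k=0$ for all $a\ne i$. So $\chi_k$ is a nonzero constant, which
contradicts its degree.

Hence $\Psi_1=\widehat I$. Apply $(zD)^a$, and use Lemma~\ref{eqs} and
\eqref{frame}. This gives Proposition~\ref{key}(1).

\subsection{The denominators}
By part (1), the coefficients of $\br{s^a}(L_i,z)$ are power series in $q$. Since
$w_i(L_i)$ is $q$ times a unit of $\FF[\![q]\!]$, the coefficients of
$\br{s^a}(L,z)$ have no pole along $w_i(L)=0$. The form $w_i$ is prime to $\Delta$
and to the other $w_a$. So the factors $w_1,\dots,w_n$ can be removed from the
denominators, and only $E$ and $\Delta$ remain. For $Z_n$, the symmetry
\eqref{swap} removes the factors of $E$ as well. This proves
Proposition~\ref{key}(2). \qed

\appendix
\section{Positivity of the leading coefficient}

We use three known results.
\begin{enumerate}
\item For a family of stable curves and $n\ge2$, the bundle
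$\pi_*\omega_\pi^{\otimes n}$ is nef \cite[Thm.~4.3]{Ko}.
\item Let $f:W'\to W$ be a fibre space of smooth projective varieties, and let
$n\ge2$. If $\det f_*\omega_{W'/W}^{\otimes n}$ is big, then
$V=f_*\omega_{W'/W}^{\otimes n}$ is big \cite[Thm.~3.5]{Vi}. For $V$ locally free
and $\mathcal A$ ample, this means that some
$\mathrm{Sym}^kV\otimes\mathcal A^{-1}$ is globally generated at a general point.
\item A nef $\QQ$-twisted bundle on a projective variety of dimension $N$ has
$\int c_N\ge0$ \cite[Thm.~8.2.1]{La}.
\end{enumerate}

\begin{prop}\label{pos}
For $g\ge2$ and $n\ge2$ we have $\mathsf c_{g,n}>0$.
\end{prop}

\begin{proof}
We bound the Seshadri constant, in the sense of \cite{FM}, of $\EE_n$ at a general
point. Let $N=3g-3$. Choose a generically finite surjection $W\to\M_g$ with $W$
smooth and projective, such that the preimage of the boundary has normal crossings.
Let $V$ be the pullback of $\EE_n$. Its rank is $e=(2n-1)(g-1)\ge N$.

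The family of curves over $W$ has Gorenstein toroidal singularities, which are
canonical. So resolving them does not change $V$. By \S4.3,
$c_1(V)=\lambda_1+\binom n2\kappa_1$. This class is big, because $\lambda_1$ is nef
and $\kappa_1$ is ample on $\M_g$. Take $\mathcal A$ very ample. By (2), there are
$k\ge1$ and $x\in W$ such that $\mathrm{Sym}^kV\otimes\mathcal A^{-1}$ is globally
generated at $x$.

Let $\widetilde W$ be the blow-up of $x$, with exceptional divisor $F$. Then
$\mathcal A-F$ is nef. Consider a smooth projective curve mapping to
$\widetilde W$, and a quotient line bundle $\mathcal Q$ of the pullback of $V$ to
this curve. If the curve misses $F$, then $\deg\mathcal Q\ge0=\deg F$ by (1). If it
meets $F$, then $\mathcal Q^k\otimes\mathcal A^{-1}$ has a nonzero section, so
$k\deg\mathcal Q\ge\deg\mathcal A\ge\deg F$. Thus $V\langle-F/k\rangle$ is nef.

The bundle $V$ is trivial on $F$, and $(-F)^N=-1$. So (3) gives
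\[
0\le\int_{\widetilde W}c_N\big(V\langle-F/k\rangle\big)
=\int_Wc_N(V)-\binom eNk^{-N}.
\]
Hence $\int_Wc_N(V)>0$, and therefore $\mathsf c_{g,n}>0$.
\end{proof}

\end{document}
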